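\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}[defin]{Lemma}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\def\bproof{\par\noindent{\bf Proof.\enspace}\rm}
\newcommand{\eproof}{\hfill $\bullet$\medskip}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\scrr}{{\mathcal{R}}}
\newcommand{\scrc}{{\mathcal{C}}}
\newcommand{\scrh}{{\mathcal{H}}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\sm}{\setminus}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{The double circuit property for the generic 3-dimensional
rigidity matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A $k$-fold circuit of a matroid is a union of circuits whose size
exceeds its rank by $k$. If it has $\ell$ series classes, then the
closures of their complements meet in a flat of rank at most $\ell-k$.
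The matroid has the $k$-fold circuit property if this bound is always
attained. Generic rigidity matroids of complete graphs were known to
have this property in dimensions one and two, and to lack it, already
for $k=2$, in dimensions four and above. We settle the remaining case
by proving the property in dimension three for all $k$. As a
consequence, Lov\'asz's min-max formula for matroid matching holds in
the 3-dimensional rigidity matroid.
\end{abstract}

\section{Introduction}

The generic $d$-dimensional rigidity matroid $\scrr_d$ records the
linear dependencies among the distance constraints between generic
points in $\R^d$. Its ground set is the edge set of a complete graph. An
edge lies in the closure of a graph when its length is fixed, to first
order, by the lengths of the edges of that graph. In the plane every
circuit is rigid, so its closure is a complete graph. In 3-space there
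are flexible circuits, and it is much harder to see which edges they
imply.

Our concern is with the edges that overlapping circuits imply in common.
A {\em $k$-fold circuit} of a matroid with rank function $r$ is a union
of circuits $D$ with $r(D)=|D|-k$. Let $A_1,\ldots,A_\ell$ be its series
classes. We say that $D$ is {\em balanced} if
\begin{equation}\label{eq:bal}
r\Big(\bigcap_{i=1}^\ell \cl(D\sm A_i)\Big)=\ell-k .
\end{equation}
The left hand side is never larger than the right. A matroid has the
{\em $k$-fold circuit property} if all its $k$-fold circuits are
balanced. When $k=2$ we speak of {\em double circuits} and the {\em
double circuit property}. For example, take three copies of $K_5-uv$
which share only the vertices $u,v$. Their union is a double circuit of
$\scrr_3$ whose series classes are the three copies. Any two copies form
a flexible circuit, and the closures of these three circuits meet in the
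edge $uv$, as (\ref{eq:bal}) requires.

Lov\'asz \cite{L} used double circuits to solve the matching problem for
linear matroids. Dress and Lov\'asz \cite{DL} showed that his min-max
formula holds in every matroid with the double circuit property. Makai
\cite{M} proved this property for a family of count matroids which
includes $\scrr_2$. Jackson, Nixon and Smith \cite{JNS} introduced
$k$-fold circuits and proved the $k$-fold circuit property for $\scrr_1$
and $\scrr_2$, among other matroids. Hewetson, Jackson, Nixon and Smith
\cite{HJNS} showed that the double circuit property fails in $\scrr_d$
for $d\geq4$, and gave sufficient conditions for a $k$-fold circuit of
$\scrr_d$ to be balanced. This left the case $d=3$ open, and to our
knowledge it has remained open even for $k=2$.

Our main result is that $\scrr_3$ has the $k$-fold circuit property for
every $k$. We prove it for the generic $C_2^1$-cofactor matroid, using
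theorems of Whiteley \cite{W} and of Clinch, Jackson and Tanigawa
\cite{CJT1} on vertex extensions. The recent proof of Graver's
maximality conjecture \cite{Gr} shows that this matroid is $\scrr_3$. We
use \cite{Gr} for this identification only, so the result for the
cofactor matroid does not depend on it.

The paper is arranged as follows. Section 2 collects the facts that we
need about the cofactor matroid. The most important is that the
neighbours of a vertex of degree at most five in a circuit form a clique
in its closure.

In Section 3 we restate (\ref{eq:bal}) in linear terms. It says that the
motions which change the lengths of at most two edges of a given graph
span the space of motions that preserve the lengths of some other graph.
We show that any failure of this statement is witnessed by a double
circuit.

Section 4 contains the proof of the main result, by induction on the
number of vertices. A double circuit is sparse, so it has vertices of
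degree at most five. Deleting such a vertex and adding edges between its
neighbours may destroy series classes. Most of the work lies in
comparing several such reductions, each of which preserves enough of
them.

In Section 5 we deduce the matching formula for $\scrr_3$ and answer the
3-dimensional case of a question on connectivity-critical edges recorded
by Jord\'an \cite{J}. We also recall why the main result stops at
dimension three.

\section{Terminology and preliminary results}

All graphs are finite and simple, and we identify a graph with its edge
set. We write $K(X)$ for the complete graph on a vertex set $X$, $V(E)$
for the set of vertices incident with $E$, and $E-v$ for the set of
edges of $E$ which are not incident with the vertex $v$.

Choose generic points $(s_v,t_v)\in\R^2$ for the vertices $v$ of a
finite set $V$. Associate with each edge $uv\in K(V)$ the vector in
$(\R^3)^V$ which has
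$$\big((s_u-s_v)^2,\ (s_u-s_v)(t_u-t_v),\ (t_u-t_v)^2\big)$$
in position $u$, the negative of this in position $v$, and zeros
elsewhere. The sign of the vector is immaterial. These vectors represent
the {\em generic $C_2^1$-cofactor matroid} $\scrc$. We denote its rank
function by $r$ and its closure operator by $\cl$. We use the same
symbol for an edge and its vector, and write $\spn{E}$ for the linear
span of $E$.

Parts (a)--(d) of the following theorem are due to Whiteley \cite{W} and
part (e) to Clinch, Jackson and Tanigawa \cite{CJT1}. The operations in
(c), (d) and (e) are known as 1-extension, X-replacement and double
V-replacement.

\begin{thm}\label{thm:ext}
(a) We have $r(K(X))=3|X|-6$ for all $X\subseteq V$ with $|X|\geq3$, and
every copy of $K_5$ is a circuit of $\scrc$.\\
(b) If $v\notin V(E)$ and $T$ is a set of at most three edges incident
with $v$, then $r(E\cup T)=r(E)+|T|$.

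Now let $v$ be a vertex of a graph $H$, with neighbour set $N$, and let
$e,f,e',f'$ denote edges of $K(N)\sm H$. Then $H$ is independent in each
of the following cases.\\
(c) $|N|=4$ and $(H-v)+e$ is independent.\\
(d) $|N|=5$ and $(H-v)+e+f$ is independent, where $e,f$ are disjoint.\\
(e) $|N|=5$ and both $(H-v)+e+f$ and $(H-v)+e'+f'$ are independent,
where $e,f$ meet in one vertex and $e',f'$ meet in a different vertex.
\end{thm}

It is also shown in \cite{CJT1} that $\scrc$ is the unique maximal
abstract 3-rigidity matroid on $K(V)$. Graver conjectured the same for
$\scrr_3$, and this is proved in \cite{Gr}. Together these results give

\begin{thm}\label{thm:graver}
The matroids $\scrc$ and $\scrr_3$ on $K(V)$ are equal.
\end{thm}

A {\em stress} of $E$ is a vector $\omega\in\R^E$ with $\sum_{e\in
E}\omega_e\,e=0$. A {\em motion} is a linear functional on $\spn{K(V)}$.
A motion $m$ {\em strains} an edge $e$ if $m(e)\neq0$, and a set of
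motions strains $e$ if one of its members does. The terms come from the
rigidity matrix, where a functional is an assignment of velocities to
the vertices and $m(e)$ is the rate of change of the squared length of
$e$. A vector in $\R^E$ is the restriction of a motion if and only if it
is orthogonal to every stress of $E$.

Theorem \ref{thm:ext}(b) implies that $\cl(E)\subseteq K(V(E))$ and that
every circuit has minimum degree at least four. Comparing dimensions in
(a) and (b) gives

\begin{lem}\label{lem:vertex}
Suppose that $v\in V$, $X\subseteq V-v$ and $|X|\geq3$.\\
(a) $K(X+v)$ is spanned by $K(X)$ and any three edges from $v$ to $X$,
and $\spn{K(X+v)}\cap\spn{K(V-v)}=\spn{K(X)}$.\\
(b) There is a unique motion which vanishes on $K(V-v)$ and takes
prescribed values on three given edges incident with $v$.\\
(c) A motion which vanishes on $K(X)$ agrees on $K(V-v)$ with a motion
which vanishes on $K(X+v)$.
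\end{lem}

The next lemma is our only use of Theorem \ref{thm:ext}(c)--(e).
Arguments of this kind are used in \cite{CJT1,CJT2}, and we give the
short proof.

\begin{lem}\label{lem:simp}
Let $C$ be a circuit of $\scrc$ and $v$ be a vertex of $C$ whose
neighbour set $N$ has size at most five. Then $K(N+v)\subseteq\cl(C)$.
If $|N|=4$ then $K(N)\subseteq\cl(C-v)$.
\end{lem}
\bproof The graph $C-v$ is independent. Let $\rho$ be the rank of $K(N)$
in the contraction $\scrc/(C-v)$. We claim that $\rho\leq|N|-4$. For
$|N|=4$ this follows from Theorem \ref{thm:ext}(c), and it gives the
second assertion.

Suppose that $|N|=5$ and $\rho\geq2$. By Theorem \ref{thm:ext}(d),(e),
there is a vertex $x\in N$ such that every pair of edges of $K(N)$ which
is independent in $\scrc/(C-v)$ consists of two edges at $x$. Each edge
of $K(N)\sm\cl(C-v)$ belongs to such a pair, so
$K(N-x)\subseteq\cl(C-v)$. Lemma \ref{lem:vertex}(a) now gives
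$r(C-vx)\leq r(C-v)+3$. This is impossible, since $C-vx$ is independent
and has four edges at $v$. The claim follows, and hence
$$r(C\cup K(N+v))=r(C-v)+\rho+3\leq |C-v|+|N|-1=r(C).$$
Thus $K(N+v)\subseteq\cl(C)$. \eproof

\section{Series classes and their loads}

The results of this section are valid in any represented matroid.

Let $E$ be a set of edges. A {\em bridge} of $E$ is an edge of $E$ which
lies in no circuit contained in $E$. Two other edges of $E$ are {\em in
series} if each circuit contained in $E$ contains both or neither. The
classes of this equivalence relation are the {\em series classes} of
$E$. An edge $e$ is a bridge if and only if some motion strains $e$ and
no other edge of $E$. If a motion strains exactly two edges of $E$, then
they are both bridges or are in series. Conversely, any two edges in
series are the only edges of $E$ strained by some motion.

The restrictions of the stresses of $E$ to a series class $A$ are the
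multiples of a single nowhere zero vector $\omega^A$. We call
$$w_A=\sum_{e\in A}\omega^A_e\,e$$
the {\em load} of $A$. It is determined up to a nonzero scalar. Let
$W(E)$ be the span of the loads of the series classes of $E$, and let
$\Phi(E)$ be the set of edges of $K(V)$ which lie in $W(E)$. Note that
$\Phi(E)\subseteq\cl(E)$. Finally, let $X(E)$ be the span of the motions
which strain at most two edges of $E$.

\begin{lem}\label{lem:loads}
(a) A motion belongs to $X(E)$ if and only if it vanishes on $W(E)$. In
particular, it belongs to $X(E)$ if all the edges of $E$ which it
strains lie in one series class.\\
(b) If $D$ is a $k$-fold circuit with series classes
$A_1,\ldots,A_\ell$, then $\dim W(D)=\ell-k$ and
$\Phi(D)=\bigcap_{i=1}^\ell\cl(D\sm A_i)$.
\end{lem}
\bproof (a) Suppose that the edges of $E$ strained by $m$ all lie in one
series class $A$. Applying $m$ to a stress which extends $\omega^A$
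gives $m(w_A)=0$, and $m$ clearly vanishes on the other loads. A motion
which strains only bridges of $E$ also vanishes on every load. Hence
every motion in $X(E)$ vanishes on $W(E)$.

Conversely, let $m$ vanish on $W(E)$. Its restriction to $E$ is a sum of
vectors, each of which is either supported on one bridge, or supported
on two edges of a class $A$ and orthogonal to $\omega^A$. Each such
vector is the restriction of a motion. The sum of these motions differs
from $m$ by a motion which strains no edge of $E$, so $m\in X(E)$.

(b) The linear relations among the $\ell$ loads correspond to the
stresses of $D$, and these form a space of dimension $k$. Since $D$ has
no bridges, (a) shows that $X(D)$ is the sum over $i$ of the spaces of
motions which vanish on $D\sm A_i$. An edge is strained by none of these
spaces if and only if it lies in every $\cl(D\sm A_i)$. \eproof

Thus $D$ is balanced if and only if $W(D)=\spn{\Phi(D)}$. We will prove
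this equality for all sets of edges.

The circuits contained in a double circuit are the complements of its
series classes. We need the following standard way of finding double
circuits.

\begin{lem}\label{lem:ear}
Let $C,C'$ be distinct circuits of a matroid $M$ with $C\cap
C'\neq\emptyset$. Then there is a double circuit $D\supseteq C$ which
has at least three series classes, all of them independent.
\end{lem}
\bproof The set $C'\sm C$ is independent in $M$ and dependent in $M/C$.
Choose a circuit $Y$ of $M/C$ inside it and put $D=C\cup Y$. Then $D$ is
a double circuit and $Y$ is one of its series classes. If there were
only two classes then $Y$ would be a circuit of $M$. Hence there are at
least three, and each is a proper subset of the complement of another.
\eproof

Let $D$ be a double circuit with series classes $A_1,\ldots,A_\ell$ and
loads $w_1,\ldots,w_\ell$. Put $C_i=D\sm A_i$. Given
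$S\subseteq\{1,\ldots,\ell\}$, let
$$\Psi=\bigcap_{i\in S}\cl(C_i).$$
We say that $(D,S)$ is an {\em obstruction} if $|S|\geq3$ and
$w_i\notin\spn{\Psi}$ for all $i\in S$.

\begin{lem}\label{lem:obs}
If $W(E)\neq\spn{\Phi(E)}$ then there is an obstruction $(D,S)$ with
$D\subseteq\cl(E)$.
\end{lem}
\bproof Deleting the bridges of $E$ does not change $W(E)$, so we may
assume that there are none. Put $\Phi=\Phi(E)$ and call a series class
$A$ {\em bad} if $w_A\notin\spn{\Phi}$. There is at least one bad class.
Each bad class has at least two edges and is therefore disjoint from
$\Phi$, by Lemma \ref{lem:loads}(a).

Let $M$ be the matroid on the bad classes which is represented by their
loads modulo $\spn{\Phi}$. It has no loops. Every stress of $E$ gives a
linear relation in this representation, so $M$ has a circuit. Choose two
classes in this circuit. Some stress of $E$ is nonzero on exactly one of
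them, so a second circuit of $M$ meets the first. By Lemma
\ref{lem:ear}, $M$ has a double circuit $T$ with at least three series
classes, all independent in $M$.

Let $B$ be a base of $\Phi$ and put $E^*=B\cup\bigcup_{A\in T}A$. For
any two edges of a class $A\in T$, some motion strains these two edges
and no other edge of $E$. It strains no edge of $\Phi$. Hence every
stress of $E^*$ restricts to a multiple of $\omega^A$ on $A$. Since $B$
is independent, the stresses of $E^*$ correspond bijectively to the
relations modulo $\spn{\Phi}$ among the loads $w_A$, $A\in T$.

Let $D$ be obtained from $E^*$ by deleting its bridges. Then $D$ is a
double circuit which contains every $A\in T$. Let $S$ index the series
classes of $D$ which meet $\bigcup_{A\in T}A$. These correspond to the
series classes of $T$, so $|S|\geq3$. For $i\in S$, the load $w_i$ is
congruent modulo $\spn{\Phi}$ to a nontrivial combination of the loads
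in one series class of $T$. That class is independent in $M$, so
$w_i\notin\spn{\Phi}$.

It remains to show that $\Psi\subseteq\Phi$. Let $A$ be any series class
of $E$. If $A\in T$, choose $i\in S$ with $A\subseteq A_i$, and
otherwise choose any $i\in S$. Then $C_i\subseteq(E\sm A)\cup
B\subseteq\cl(E\sm A)$. Hence $\Psi\subseteq\cl(E\sm A)$ for all $A$,
and Lemma \ref{lem:loads}(b) gives $\Psi\subseteq\Phi$. \eproof

\section{A proof of the $k$-fold circuit property}

We will show that $\scrc$ has no obstructions. Suppose that it has one,
and choose an obstruction $(D,S)$ with as few vertices as possible. We
may assume that $V=V(D)$, and we keep the notation $A_i$, $C_i$, $w_i$
and $\Psi$ from the previous section. Lemma \ref{lem:obs} and the choice
of $D$ give
\begin{equation}\label{eq:ind}
W(E')=\spn{\Phi(E')}\quad\mbox{for all $v\in V$ and all
$E'\subseteq K(V-v)$.}
\end{equation}

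Let $X_i$ be the space of motions which vanish on $C_i$. Then $\Psi$ is
the set of edges which are strained by none of the spaces $X_i$, $i\in
S$. It contains every edge of $D$ outside the classes indexed by $S$. If
$i\in S$ then $|A_i|\geq2$, since otherwise $A_i\subseteq\Psi$ and
$w_i\in\spn{\Psi}$. Hence $X_i$ strains every edge of $A_i$, and
$A_i\cap\cl(C_i)=\emptyset$. Note also that, for any fixed $f\in A_i$,
the space $X_i$ is spanned by motions which strain no edges of $D$
except possibly $f$ and one other edge of $A_i$.

\subsection{Vertices of degree at most five}

\begin{lem}\label{lem:low}
Let $v$ be a vertex of degree at most five in $D$. Then $v$ has degree
five, its edges lie in five different series classes, and these include
all the classes $A_j$ with $j\in S$.
\end{lem}
\bproof Let $N$ be the neighbour set of $v$ in $D$. If a class $A_i$
contains some but not all of the edges at $v$, then $v$ has degree at
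least four in the circuit $C_i$. So, after relabelling the classes, $v$
has one of the following types.
\begin{itemize}
\item Type I: all edges at $v$ belong to $A_1$.
\item Type II: $N=\{x_1,\ldots,x_5\}$ and $vx_i\in A_i$ for $1\leq
i\leq5$.
\end{itemize}
Suppose that the lemma is false. Since $|S|\geq3$, in either case there
is a $j\in S$ such that $A_j$ has no edge at $v$. Fix $a\in A_j$ and put
$$
\begin{array}{lll}
E_0=C_1\cup(\Psi-v), & Z=(A_1-v)\cup K(N) & \mbox{in type I,}\\[1mm]
E_0=(D-v)\cup(\Psi-v), & Z=K(N) & \mbox{in type II.}
\end{array}
$$
Lemma \ref{lem:simp}, applied to the circuits $C_i$, and the remarks
above give the following facts.
\begin{enumerate}
\item[(i)] If $i\in S$ and $A_i$ has no edge at $v$, then
$Z\subseteq\cl(C_i)$. Hence $X_i$ strains no edge of $Z$, and $A_i\cap
Z=\emptyset$. Moreover, $X_i$ is spanned by motions which strain at most
two edges of $E_0$.
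\item[(ii)] In type I, if $1\in S$ then $X_1$ strains no edge of $E_0$.
\item[(iii)] In type II we have $K(N-x_i)\subseteq\cl(C_i-v)$ for $1\leq
i\leq5$, and so $Z\subseteq\cl(E_0)$. If $i\in S$ and $i\leq5$, then
$X_i$ is spanned by motions which strain at most one edge of $E_0$, and
each edge of $Z$ strained by $X_i$ is incident with $x_i$.
\end{enumerate}

Call a set $E'$ with $E_0\subseteq E'\subseteq K(V-v)$ {\em admissible}
if $X_i\subseteq X(E')$ for all $i\in S$. By (i)--(iii), $E_0$ is
admissible. Lemma \ref{lem:loads}(a) and (\ref{eq:ind}) imply that every
admissible set satisfies
\begin{equation}\label{eq:adm}
\Phi(E')\subseteq\Psi-v\quad\mbox{and}\quad W(E')\subseteq\spn{\Psi-v}.
\end{equation}
We consider two cases.

\medskip\noindent
{\bf Case 1:} $a$ is not a bridge of $E_0$.

Let $P$ be the series class of $E_0$ which contains $a$. The motions in
$X_j$ strain no edge of $E_0\sm A_j$. Hence every stress of $E_0$
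restricts to a multiple of $\omega^{A_j}$ on $A_j$, and $A_j\subseteq
P$. We have $w_P\in\spn{\Psi}$ by (\ref{eq:adm}), whereas
$w_j\notin\spn{\Psi}$. So there is an edge $e\in P\sm(A_j\cup\Psi)$. It
belongs to $A_{j'}$ for some $j'\in S-j$, and $j'\neq1$ in type I. We
will show that $a$ and $e$ are not in series in $E_0$ after all.

Let $\xi$ be a motion which strains $a$, $e$ and no other edge of $E_0$.
Let $\omega$ be a stress of $D$ with support $C_j$, so that $\omega_a=0$
and $\omega_e\neq0$. Put
$$\mu=\sum_{f\in D\sm E_0}\omega_f\,f=-\sum_{f\in D\cap
E_0}\omega_f\,f.$$
The second expression shows that $\mu\in\spn{E_0}$ and $\xi(\mu)\neq0$.
The set $D\sm E_0$ consists of the edges at $v$ and, in type I, possibly
some edges of $A_1-v$. The contribution to $\mu$ of the edges at $v$
therefore lies in $\spn{K(N+v)}\cap\spn{K(V-v)}=\spn{K(N)}$. Hence
$\mu\in\spn{Z}$.

We have $a\notin Z$ by (i). In type I we also have $e\notin Z$ by (i),
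and in type II the set $Z$ is a circuit. In both cases $\mu$ is a linear
combination of $Z\sm\{a,e\}$. The terms which belong to $E_0$ are not
strained by $\xi$. Removing them leaves a combination of $Z\sm E_0$
which lies in $\spn{E_0}$ and on which $\xi$ is nonzero. The
dependencies of $\scrc/E_0$ are spanned by those supported on circuits.
We can therefore choose a circuit $Y\subseteq Z\sm E_0$ of $\scrc/E_0$
and a vector $\mu'\in\spn{Y}\cap\spn{E_0}$ with $\xi(\mu')\neq0$.

The set $E'=E_0\cup Y$ is admissible. For the classes with no edge at
$v$ this follows from (i). In type I with $1\in S$, the edges of $E'$
strained by $X_1$ lie in $Y$, which is contained in a series class of
$E'$, so Lemma \ref{lem:loads}(a) applies. In type II the set $Y$ is a
single edge, since $Z\subseteq\cl(E_0)$, and we can use (iii).

Suppose that a motion $\xi'$ strains $a$, $e$ and no other edge of $E'$.
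Since $a$ is not a bridge of $E_0$, the motions $\xi$ and $\xi'$ are
nonzero multiples of each other on $\spn{E_0}$. This is impossible,
because $\xi'(\mu')=0$ and $\xi(\mu')\neq0$. So the series class $P'$ of
$a$ in $E'$ does not contain $e$. Also $P'\subseteq E_0$, since $a$ lies
in a circuit of $E_0$. By (\ref{eq:adm}) we have
$w_{P'}\in\spn{\Psi-v}$. This gives a stress of $E_0$ whose support
outside $\Psi$ is $P'\sm\Psi$. It is nonzero on $a$ and zero on $e$,
which contradicts $e\in P$.

\medskip\noindent
{\bf Case 2:} $a$ is a bridge of $E_0$.

In type I the edge $a$ lies in the circuit $C_1\subseteq E_0$, so $v$
must have type II. Let $\xi$ be a motion which strains $a$ and no other
edge of $E_0$. We first show that
\begin{quote}
($*$)\enspace if $\xi$ strains two distinct edges $g,g'\in\cl(E_0)\sm
E_0$, then it strains some edge of $\Phi(E_0+g+g')$.
\end{quote}
There is a stress of $E_0+g$ which is nonzero on $g$. Applying $\xi$
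shows that it is also nonzero on $a$. The same holds for $g'$. Hence $a$
lies in a series class $P'$ of $E_0+g+g'$ which contains neither $g$ nor
$g'$. We have $\xi(w_{P'})\neq0$, and ($*$) follows from (\ref{eq:ind}).

The motion $\xi$ strains no edge of $\Psi-v$. By (\ref{eq:adm}), the set
$E_0+g+g'$ in ($*$) can never be admissible.

Let $F$ be the set of edges of $K(N)$ strained by $\xi$. By (i) and
(iii), $F\subseteq\cl(E_0)\sm E_0$. Suppose that every edge of $F$ is
incident with some fixed $x_i$. By Lemma \ref{lem:vertex}(c), applied to
$N-x_i$, there is a motion which strains $a$ and no other edge of $D$
except possibly $vx_i$. This is impossible, since $D$ has no bridges and
$a\notin A_i$. If $F$ contains two disjoint edges $g,g'$, then
$E_0+g+g'$ is admissible by (i) and (iii), which is again impossible.
Hence $F$ is a triangle, say on $x_1,x_2,x_3$.

Put $E'=E_0+x_1x_2+x_1x_3$. By (i) and (iii) we have $X_i\subseteq
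X(E')$ for all $i\in S\sm\{1\}$. By ($*$), $\xi$ strains some edge
$g\in\Phi(E')\subseteq\cl(E_0)$. No space $X_i$ with $i\in S\sm\{1\}$
strains $g$. In particular $X_j$ does not, so $g\neq a$ and hence
$g\notin E_0$. Thus $g\notin\Psi$, so $1\in S$ and $X_1$ strains $g$. It
follows from (iii) that $g\neq x_2x_3$.

Now consider the two edges $g$ and $x_2x_3$, both of which are strained
by $\xi$. The space $X_1$ strains only the first of them. Any other
$X_i$ with $i\in S$ strains at most the second, and strains neither if
$A_i$ has no edge at $v$. Hence $E_0+g+x_2x_3$ is admissible. This
contradiction completes the proof. \eproof

\subsection{Three vertices of degree five}

We have $|D|=r(D)+2\leq3|V|-4$, and so $\sum_{v\in V}(6-\deg_D v)\geq8$.
By Lemma \ref{lem:low} the minimum degree of $D$ is five, so at least
eight vertices have degree five. Choose one of them, $v$, and two
others, $y$ and $z$, which are not adjacent to $v$. The vertices $y$ and
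$z$ may be adjacent to each other.

Let $N=\{x_1,\ldots,x_5\}$ be the neighbour set of $v$, where $vx_i\in
A_i$. Then $S\subseteq\{1,\ldots,5\}$, and we may assume that
$\{1,2,3\}\subseteq S$. For $i\in S$, let $e_i$ and $f_i$ be the edges
of $A_i$ at $y$ and $z$, respectively.

Put $I=D-v$. Every circuit contained in $D$ has edges at $v$, so $I$ is
independent. By Lemma \ref{lem:simp} we have
$K(N-x_i)\subseteq\cl(C_i-v)$ for $1\leq i\leq5$, and hence
$K(N)\subseteq\cl(I)$. For each $e\in I$, choose a motion $m_e$ which
takes the value one on $e$ and vanishes on $I-e$.

\begin{lem}\label{lem:rot}
We have $S=\{1,2,3\}$. If $\{i,j,k\}=S$, then each of $m_{e_i}$ and
$m_{f_i}$ strains the edges $x_ix_j$, $x_ix_k$ and no other edge of
$K(N)$.
\end{lem}
\bproof Let $i\in S$. The motion $m_{e_i}$ vanishes on $C_i-v$, and
hence on $K(N-x_i)$. It does not vanish on $K(N)$, since otherwise Lemma
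\ref{lem:vertex}(c) would show that $e_i$ is a bridge of $D$.

Let $T=\{i,j,k\}$ be any three indices in $S$. By Lemma
\ref{lem:vertex}(b), there is a nonzero motion $\xi$ which vanishes on
$K(V-y)$ and on the two edges of $D$ at $y$ other than $e_i,e_j,e_k$. It
strains all of $e_i,e_j,e_k$, again by Lemma \ref{lem:vertex}(b). Thus
$\xi$ agrees on $\cl(I)$ with $c_im_{e_i}+c_jm_{e_j}+c_km_{e_k}$, for
some nonzero $c_i,c_j,c_k$. Since $y\notin N$, this combination vanishes
on $K(N)$.

For $b\in\{1,\ldots,5\}\sm T$, neither $m_{e_j}$ nor $m_{e_k}$ strains
$x_ix_b$. Hence $m_{e_i}$ does not strain it either. So the only edges
of $K(N)$ which $m_{e_i}$ can strain are $x_ix_j$ and $x_ix_k$. It
strains both, since no motion strains exactly one edge of a circuit. In
particular $m_{e_i}$ determines $T$, so $|S|=3$. The same argument
applies to $z$. \eproof

Let $\xi_y$ be a motion which vanishes on $K(V-y)$ and strains
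$e_1,e_2,e_3$ and no other edge of $D$, as in the proof above. Define
$\xi_z$ in the same way for $z$.

\begin{lem}\label{lem:yz}
The edge $yz$ belongs to $\Psi$ and is strained by $\xi_y$.
\end{lem}
\bproof Put $D'=I+x_1x_2+x_1x_3$. Neither added edge belongs to $I$,
since both are strained by $m_{e_1}$ and neither is incident with $y$. A
stress of $D'$ can take arbitrary values $\alpha,\beta$ on
$x_1x_2,x_1x_3$, and its value on $e\in I$ is then
$$-\alpha\, m_e(x_1x_2)-\beta\, m_e(x_1x_3).$$
By Lemma \ref{lem:rot}, the linear forms in $(\alpha,\beta)$ given by
$e_1,e_2,e_3$ are pairwise independent. The motions $m_{e_i}$ and
$m_{f_i}$ strain the same two edges of the circuit $K(N)$, so they are
proportional on $K(N)$. Hence $e_i$ and $f_i$ lie in a common series
class $P_i$ of $D'$, and $P_1,P_2,P_3$ are distinct.

The motion $\xi_y$ strains exactly one edge of each $P_i$ and no other
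edge of $D'$. So it is nonzero on $w_{P_1},w_{P_2},w_{P_3}$ and vanishes
on the other loads of $D'$. The same is true of $\xi_z$. The stresses of
$D'$ impose two independent linear relations on these three values. We
can therefore scale $\xi_z$ so that it agrees with $\xi_y$ on $W(D')$.

By (\ref{eq:ind}), some edge $g\in\Phi(D')$ is strained by $\xi_y$. It
is then also strained by $\xi_z$. So $g$ is incident with both $y$ and
$z$, that is, $g=yz$.

For $i\in\{2,3\}$, the space $X_i$ is spanned by motions which strain at
most one edge of $I$. Since $X_i$ vanishes on $K(N-x_i)$, the only other
edge of $D'$ which it can strain is $x_1x_i$. Hence $X_i\subseteq
X(D')$, and $yz$ is strained by neither $X_2$ nor $X_3$. Repeating the
argument with $I+x_2x_1+x_2x_3$ in place of $D'$ shows that $yz$ is not
strained by $X_1$. Thus $yz\in\Psi$. \eproof

\begin{thm}\label{thm:span}
Every set of edges $E$ in the generic $C_2^1$-cofactor matroid satisfies
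$W(E)=\spn{\Phi(E)}$.
\end{thm}
\bproof If not, then Lemma \ref{lem:obs} gives an obstruction, and we
may choose $(D,S)$, $y$ and $z$ as above. By Lemma \ref{lem:yz} we can
write $yz=\sum_{e\in D}\alpha_e\,e$. For $i\in\{1,2,3\}$, the space
$X_i$ does not strain $yz$, so the restriction of $\alpha$ to $A_i$ is a
multiple of $\omega^{A_i}$. By subtracting multiples of the stresses
supported on $C_3$ and $C_2$, we may assume that $\alpha$ vanishes on
$A_2\cup A_3$. Hence
$$yz=c\,w_1+\mu\quad\mbox{for some $c\in\R$ and
$\mu\in\spn{D\sm(A_1\cup A_2\cup A_3)}$.}$$
The motion $\xi_y$ strains $yz$ and vanishes on $\mu$, so $c\neq0$. Both
$yz$ and $\mu$ lie in $\spn{\Psi}$. This gives $w_1\in\spn{\Psi}$, which
contradicts the definition of an obstruction. \eproof

Combining Theorem \ref{thm:span} with Lemma \ref{lem:loads}(b) and
Theorem \ref{thm:graver}, we obtain our main result.

\begin{thm}\label{thm:main}
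For all $k\geq1$, the generic $C_2^1$-cofactor matroid and the generic
3-dimensional rigidity matroid of a complete graph have the $k$-fold
circuit property.
\end{thm}

\section{Consequences}

In the next two subsections, rank and closure refer to $\scrr_3$ on
$K(V)$. The corresponding statements for $\scrc$ hold without appeal to
Theorem \ref{thm:graver}.

\subsection{Matroid matching}

Let $\scrh$ be a family of flats of rank two in a matroid. A {\em
matching} is a subfamily $\scrh'$ whose union has rank $2|\scrh'|$.
Dress and Lov\'asz \cite{DL} proved that, if the matroid has the double
circuit property, then the maximum size of a matching is
\begin{equation}\label{eq:match}
\min\left\{r(Z)+\sum_{i=1}^t\left\lfloor
\frac{r(Z\cup\bigcup\scrh_i)-r(Z)}{2}\right\rfloor\right\},
\end{equation}
where $Z$ ranges over the flats of the matroid and
$\{\scrh_1,\ldots,\scrh_t\}$ over the partitions of $\scrh$. Every pair
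of edges is a flat of rank two in $\scrr_3$, so Theorem \ref{thm:main}
gives

\begin{cor}\label{cor:match}
Let $\scrh$ be a family of pairs of edges of $K(V)$. The maximum number
of disjoint pairs in $\scrh$ whose union is independent in $\scrr_3$ is
given by (\ref{eq:match}), with $Z$ ranging over the closed graphs on
$V$.
\end{cor}

Lov\'asz's theorem for linear matroids \cite{L} gives a formula of the
same shape in which $Z$ is an arbitrary subspace of the span of the
generic rigidity matrix. Corollary \ref{cor:match} says that this
subspace can be taken to be spanned by edges. Every term in
(\ref{eq:match}) is then the rank of a graph, and can be evaluated with
the combinatorial rank formula of \cite{CJT2}.

\subsection{Connectivity-critical edges}

A graph $G$ is {\em $\scrr_d$-connected} if the restriction of $\scrr_d$
to $G$ is a connected matroid. An edge $e$ of such a graph is {\em
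critical} if $G-e$ is not $\scrr_d$-connected. Jord\'an \cite{J},
referring to \cite{GJJ}, records as open for $d\geq3$ the question
whether the critical edges of an $\scrr_d$-connected graph can properly
contain a copy of $K_{d+2}$. Since $K_5$ is a closed circuit of
$\scrr_3$, our next result shows that the answer is negative when $d=3$.

\begin{cor}\label{cor:crit}
Let $G$ be an $\scrr_3$-connected graph and $C\subsetneq G$ be a circuit
with $\cl(C)=C$. Then some edge of $C$ is not critical in $G$.
\end{cor}
\bproof Some circuit of $G$ meets both $C$ and $G\sm C$. By Lemma
\ref{lem:ear}, $G$ contains a double circuit $D\supseteq C$ with at
least three series classes. By Theorem \ref{thm:main} there is an edge
$g\in\Phi(D)$. As $D\sm C$ is a series class, we have $g\in\cl(C)=C$.
The class $A$ which contains $g$ satisfies $g\in\cl(D\sm A)$, so
$A=\{g\}$. Hence $D-g$ is a circuit which spans $g$.

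Suppose that the matroid of $G-g$ is the direct sum of its restrictions
to two nonempty sets $E_1,E_2$. We may assume that $D-g\subseteq E_1$.
Then $g\in\cl(E_1)$, so the matroid of $G$ is the direct sum of its
restrictions to $E_1+g$ and $E_2$. This contradicts the hypothesis on
$G$. \eproof

\subsection{Higher dimensions}

We close by recalling the obstacle in dimensions $d\geq4$, compare
\cite{HJNS}. Let $D$ be the complete bipartite graph with parts $P,Q$ of
sizes $d+2$ and $d+3$. We have $2d+5\leq\binom{d+2}{2}$. A theorem of
Bolker and Roth \cite{BR} then shows that the stresses of a generic
realisation of $D$ in $\R^d$ are the products $\alpha_p\beta_q$, where
$\alpha$ and $\beta$ are affine dependencies of $P$ and $Q$. Hence $D$
is a double circuit of $\scrr_d$, its series classes are the $d+3$ stars
centred in $Q$, and its circuits are copies of $K_{d+2,d+2}$.

An edge common to the closures of all these circuits must lie in $K(P)$.
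By symmetry each closure would then contain $K(P)$, and so each circuit
would be rigid. This is impossible, since
$(d+2)^2-1<d(2d+4)-\binom{d+1}{2}$. Thus $D$ is not balanced. Together
with \cite{JNS} and Theorem \ref{thm:main}, this gives

\begin{cor}
Let $d\geq1$. The matroid $\scrr_d$ has the $k$-fold circuit property
for all $k$ and on all complete graphs if and only if $d\leq3$.
\end{cor}

\end{document}
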